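# Roots of separating Dehn twists: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rajeevsarathy classified the roots of a Dehn twist about a separating curve, up to conjugacy, by pairs of "data sets" satisfying one congruence. We give a short proof of the full classification. It does not assume the Nielsen–Kerckhoff realization theorem, Nielsen's classification of periodic maps, or orbifold theory. The main new ingredient is an explicit cell decomposition invariant under a finite-order mapping class: the relative neighbourhood graph of an averaged length function.

## 1. Introduction

### The theorem

Surfaces are oriented and homeomorphisms preserve orientation. Angles are measured in full turns, so they lie in $\mathbb R/\mathbb Z$.

Let $\Sigma$ be a closed connected surface of genus $\gamma\ge1$ with a marked point $P$. A *periodic map* of $(\Sigma,P)$ is a finite-order homeomorphism $\varphi$ fixing $P$. This is called a *nestled action* in [R]. Write $\theta(\varphi)$ for its rotation angle at $P$. Two periodic maps are *equivalent* if their classes in $\operatorname{Mod}(\Sigma,P)$ are conjugate.

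A *data set* of degree $n\ge1$ and genus $\gamma$ is a tuple
$$D=(n,g_0,a;(c_1,x_1),\dots,(c_\ell,x_\ell)),$$
taken up to reordering of the pairs. Here $g_0\ge0$ is an integer, each $x_j>1$ divides $n$, $a$ is a unit mod $n$, $c_j$ is a unit mod $x_j$, and
$$a+\sum_j\frac n{x_j}c_j\equiv0\pmod n, \tag{1}$$
$$2\gamma-1=n\Big(2g_0-1+\sum_j\big(1-\tfrac1{x_j}\big)\Big). \tag{2}$$

Let a simple closed curve $C$ separate a closed surface $F$ into pieces of genera $g_1,g_2\ge1$. Cap the pieces with marked discs to get $(F_1,P_1)$ and $(F_2,P_2)$. Let $t\in\operatorname{Mod}(F)$ be the left Dehn twist about $C$. A *root of degree $n$* is an $h\in \operatorname{Mod}(F)$ with $h^n=t$.

**Theorem** ([R, Theorems 3.4 and 5.2]). *For every $n\ge1$ there are natural bijections between the following sets.*

*(a) Conjugacy classes in $\operatorname{Mod}(F)$ of roots of $t$ of degree $n$.*

*(b) Pairs $([\varphi_1],[\varphi_2])$ of equivalence classes of periodic maps of $(F_i,P_i)$, of orders $n_i$, that are compatible:*
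$$n=\operatorname{lcm}(n_1,n_2),\qquad \theta(\varphi_1)+\theta(\varphi_2)=\tfrac1n\ \text{ in }\mathbb R/\mathbb Z .$$

*(c) Pairs $(D_1,D_2)$ of data sets of genera $g_1,g_2$ and degrees $n_1,n_2$ such that*
$$n=\operatorname{lcm}(n_1,n_2),\qquad \frac n{n_1}a_1^{-1}+\frac n{n_2}a_2^{-1}\equiv1\pmod n ,$$
*where $a_i^{-1}$ is the inverse of $a_i$ mod $n_i$.*

*In (b) and (c), the pairs are unordered when $g_1=g_2$.*

### Previous proofs

The proof in [R] follows McCullough and Rajeevsarathy's treatment of nonseparating curves [MR]. It invokes the Nielsen–Kerckhoff theorem [K], orbifold covering theory, and Nielsen's classification of periodic maps [N], together with a pointed refinement from [MR]. It also uses, without proof, that isotopic periodic maps have the same fixed-point data. Conjugacies between roots are built by matching homeomorphisms and isotopies across an annulus.

Later generalizations by Rajeevsarathy–Vaidyanathan [RV] and Kapari–Rajeevsarathy [KR] use the same inputs. The latter also draws on the Matsumoto–Montesinos theory of pseudo-periodic maps [MM].

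For punctured surfaces, realization has an elementary proof by Hensel, Osajda and Przytycki [HOP]. They find an invariant filling arc system using arc surgery, dismantlable graphs, Polat's fixed clique theorem, and an induction.

### What is new

The statement is Rajeevsarathy's. The proof is simplified in two ways.

1. **An explicit invariant cell decomposition** (Lemma 1). It has a one-line definition and is verified from one inequality. It gives both the existence of periodic representatives and the isotopy invariance of their data. To my knowledge this construction is new. It combines Toussaint's relative neighbourhood graph [T] with Kerckhoff's idea of summing lengths over an orbit [K]. Realizing a class by means of invariant arcs follows [HOP].

2. **Uniqueness of lifts** (Section 4). The centralizer of $t$ is a central extension with kernel $\langle t\rangle$, and a root is determined by its image in the quotient. Existence, uniqueness and compatibility all come from one equation, $e+jn=1$. The conjugacy statement is then formal, with no isotopies to match. Central extensions by boundary twists are used to study roots in [BP].

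Section 3 is ordinary covering theory. Its point-pushing step is taken from [MR] and is proved here in full.

### Background used

We use covering spaces, elementary hyperbolic geometry, the Alexander trick, and three textbook facts.

**(F1)** The twist $t$ has infinite order, and its centralizer $G$ is the stabilizer of the isotopy class of $C$. Cutting along $C$ gives a homomorphism $G\to\operatorname{Mod}(F\setminus C)$ with kernel $\langle t\rangle$ [FM, §§3.2–3.3 and Proposition 3.20].

**(F2)** On a complete finite-area hyperbolic surface, a finite system of disjoint, simple, essential, pairwise non-homotopic arcs with ends at punctures is ambient isotopic to the system of its unique geodesic representatives [FM, §§1.2 and 2.3].

**(F3)** A periodic map is locally conjugate to a rotation at each fixed point. (For smooth maps, average a metric; for homeomorphisms, see [CK].) So $\Sigma\to\Sigma/\langle\varphi\rangle$ is a branched covering. Pulling back a complex structure and uniformizing makes $\varphi$ an isometry of a complete finite-area hyperbolic metric on $\Sigma\setminus P$.

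## 2. An invariant cell decomposition

**Lemma 1.** *Let $f\in\operatorname{Mod}(\Sigma,P)$ have finite order $n$, and give $X=\Sigma\setminus P$ any complete finite-area hyperbolic metric. There are finitely many disjoint simple geodesic arcs, with ends at $P$, that cut $X$ into ideal polygons and whose homotopy classes are permuted by $f$.*

*Proof.* Write $X=\mathbb H^2/\pi$, and let $V\subset\partial\mathbb H^2$ be the dense set of parabolic fixed points. A small cusp neighbourhood lifts to a locally finite family of disjoint closed horoballs $B_p$, $p\in V$. For distinct $p,q\in V$, let $pq$ be the geodesic joining them, and let $d(pq)>0$ be the distance between $B_p$ and $B_q$. The boundary of the cusp neighbourhood is compact, so only finitely many $\pi$-orbits of geodesics $pq$ have $d(pq)$ below a given bound.

If $pq$ and $rs$ cross, then
$$d(pr)+d(qs)<d(pq)+d(rs). \tag{3}$$
To see this, let $b_p(z)$ be the signed distance from $z$ to $\partial B_p$, negative inside $B_p$. Then $b_p(z)+b_q(z)\ge d(pq)$, with equality exactly on $pq$. Indeed, for $p=\infty$ and $q=0$ in the upper half-plane, the sum is $d(pq)+2\log(|z|/\operatorname{Im}z)$. Evaluating $b_p+b_q+b_r+b_s$ at the crossing point gives (3).

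Lift a representative of $f$ to a homeomorphism $\tau$ of $\mathbb H^2$. It normalizes $\pi$ and permutes $V$, and $\tau^n$ acts on $V$ as an element of $\pi$. It also preserves crossing: for four distinct points, $pq$ crosses $rs$ exactly when every path from $p$ to $q$ meets every path from $r$ to $s$. Therefore
$$w(pq)=\sum_{j=0}^{n-1}d\big(\tau^j(p)\,\tau^j(q)\big)$$
is invariant under $\pi$ and $\tau$, and it satisfies (3). Since $w\ge d$, it takes only finitely many values below any bound.

**Call $pq$ an *edge* if there is no third point $r\in V$ with both $w(pr)<w(pq)$ and $w(qr)<w(pq)$.** The set of edges is invariant under $\pi$ and $\tau$.

*The edges connect $V$.* We join $p$ to $q$ by induction on $w(pq)$. If $pq$ is not an edge, pass through a point $r$ as in the definition.

*Edges do not cross.* Suppose that edges $pq$ and $rs$ cross, with $w(pq)\ge w(rs)$. Since $pq$ is an edge, we may assume $w(pr)\ge w(pq)$, exchanging $p$ and $q$ if necessary. By (3),
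$$w(qs)<w(rs)\le w(pq).$$
Since $pq$ is an edge, this forces $w(ps)\ge w(pq)$. By (3) with $r$ and $s$ exchanged, $w(qr)<w(rs)$. So the point $q$ shows that $rs$ is not an edge, a contradiction.

The edges therefore project to disjoint, simple, pairwise non-homotopic geodesic arcs in $X$, whose classes are permuted by $f$. There are at most $6\gamma-3$ of them, by Euler characteristic.

*The arcs meet every non-contractible loop.* Lift such a loop to a bi-infinite path in $\mathbb H^2$, invariant under a nontrivial element of $\pi$. If that element is hyperbolic, the two ends of the path lie outside $V$ and divide $V$ into two nonempty sets. Some edge joins these sets, and it meets the path. If the element is parabolic with fixed point $p$, the path meets every geodesic ending at $p$, and some edge ends at $p$.

So each complementary region lifts isometrically to a convex region of finite area bounded by complete geodesics, that is, to an ideal polygon. ∎

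## 3. Finite-order classes and data sets

Let $\varphi$ be a periodic map of $(\Sigma,P)$ of order $n$. Let $Y=\Sigma/\langle\varphi\rangle$ have genus $g_0$. Let $p_0$ be the image of $P$, let $p_1,\dots,p_\ell$ be the other branch points, and put $Y^\circ=Y\setminus\{p_0,\dots,p_\ell\}$. Let $x_j$ be the order of the stabilizer of a point above $p_j$, so that $x_0=n$.

The covering over $Y^\circ$, together with its deck transformation $\varphi$, is determined by its monodromy $\rho\colon H_1(Y^\circ)\to\mathbb Z/n$. Here a loop $\lambda$ lifts to a path from a point $z$ to $\varphi^{\rho(\lambda)}(z)$. The group $H_1(Y^\circ)$ is generated by standard handle curves $\alpha_i,\beta_i$ and small positive loops $\delta_j$ around the $p_j$, with the single relation $\sum_{j=0}^\ell\delta_j=0$.

At the points above $p_j$, the map $\varphi^{\rho(\delta_j)}$ is the rotation by $1/x_j$. Hence $\rho(\delta_j)$ has order $x_j$, and we can write
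$$\rho(\delta_0)=a,\qquad \rho(\delta_j)=\frac n{x_j}c_j\quad(j\ge1), \tag{4}$$
with $a$ a unit mod $n$ and $c_j$ a unit mod $x_j$. The relation gives (1), and the Riemann–Hurwitz formula is (2). This defines a data set $D(\varphi)$, and
$$\theta(\varphi)=a^{-1}/n. \tag{5}$$

**Lemma 2.** *Every data set of genus $\gamma$ equals $D(\varphi)$ for some periodic map $\varphi$ of $(\Sigma,P)$, and $\varphi$ is unique up to conjugation by a homeomorphism fixing $P$.*

*Proof.* Given the data set, take $Y^\circ$ of genus $g_0$ with $\ell+1$ punctures. Define $\rho$ by (4) and $\rho(\alpha_i)=\rho(\beta_i)=0$. This is well defined by (1). Take the corresponding covering and fill in its punctures. Since $a$ is a unit, the result is connected and has a single point above $p_0$. It has genus $\gamma$ by (2), and its deck generator has the given data set.

For uniqueness, it suffices to bring any $\rho$ satisfying (4) into this form by a homeomorphism of $Y$ fixing every $p_j$, since that homeomorphism lifts to the required conjugacy.

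Push $p_0$ once around a simple loop that crosses $\alpha_i$ once and misses the other handle curves and branch points. On $H_1(Y^\circ)$, this sends $\alpha_i$ to $\alpha_i\pm\delta_0$ and fixes the other generators. Since $\rho(\delta_0)=a$ generates $\mathbb Z/n$, a power of this push makes $\rho(\alpha_i)=0$. Do the same for each $\alpha_i$ and $\beta_i$. ∎

**Lemma 3.** *Every $f\in\operatorname{Mod}(\Sigma,P)$ of finite order $n$ has a periodic representative. All its periodic representatives have order $n$ and the same data set.*

*Proof.* Lemma 1 gives a cell decomposition of $\Sigma$ with single vertex $P$. Distinct oriented edges are not homotopic, so $f$ defines a permutation of the oriented edges whose $n$th power is trivial.

By (F2), $f$ has a representative $\psi$ preserving the decomposition. Make each face a regular Euclidean polygon with unit sides. Let $\varphi$ be the map that is an isometry on each face and permutes the oriented edges as $\psi$ does. Then $\varphi^n=\mathrm{id}$. The Alexander trick, applied to the edges and then to the faces, shows that $\varphi$ represents $f$.

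Now let $\varphi$ be any periodic representative. Choose a $\varphi$-invariant hyperbolic metric by (F3), and isotope the decomposition to be geodesic by (F2). Geodesic representatives are unique, so $\varphi$ preserves the decomposition and permutes its oriented edges as $f$ does. A finite-order isometry preserving an oriented edge is the identity. Hence $\varphi^n=\mathrm{id}$, and $\varphi$ has order $n$.

The fixed points of a nontrivial power of $\varphi$ are as follows:

- the vertex $P$, with angle $i/m$ if the $m$ edge-ends at $P$ are shifted by $i$ places;
- one point on each reversed edge, with angle $1/2$;
- one point in each preserved face, with angle $i/m$ if its $m$ sides are shifted by $i$ places.

Thus the permutation alone determines the orbits with nontrivial stabilizer and their rotation angles. These give $a$ and the pairs $(c_j,x_j)$, and then (2) gives $g_0$. ∎

Lemmas 2 and 3 give bijections
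$$\left\{\begin{matrix}\text{finite-order conjugacy}\\ \text{classes in }\operatorname{Mod}(\Sigma,P)\end{matrix}\right\}\leftrightarrow\left\{\begin{matrix}\text{equivalence classes}\\ \text{of periodic maps}\end{matrix}\right\}\leftrightarrow\left\{\begin{matrix}\text{data sets}\\ \text{of genus }\gamma\end{matrix}\right\}, \tag{6}$$
under which order corresponds to degree. In particular, by (5), a finite-order class $f$ has a well-defined angle $\theta(f)$.

## 4. Proof of the Theorem

The bijection between (b) and (c) follows at once from (5) and (6). It remains to compare (a) and (b).

Write $F=S_1\cup N\cup S_2$, where $N=\{1\le|z|\le2\}\subset\mathbb C$ has core $C$, and $S_i$ is attached along $|z|=i$. In the coordinates $z=(1+s)\exp(2\pi\sqrt{-1}\,y)$, the left twist is $t(s,y)=(s,y+s)$. Cap $S_1$ with the disc $\{|z|\ge1\}\cup\{\infty\}$, centred at $P_1=\infty$. Cap $S_2$ with the disc $\{|z|\le2\}$, centred at $P_2=0$.

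Put $Q=\operatorname{Mod}(F\setminus C)$ and $Q_i=\operatorname{Mod}(F_i,P_i)$. If $g_1\ne g_2$, then $Q=Q_1\times Q_2$. If $g_1=g_2$, then $Q=(Q_1\times Q_2)\rtimes\langle\sigma\rangle$, where $\sigma$ is an involution of $F$ that preserves $C$ and exchanges its sides. Every element of $Q_i$ has a representative supported in $S_i$, so cutting is onto. By (F1) we have a central extension
$$1\to\langle t\rangle\to G\xrightarrow{\ \kappa\ }Q\to1 .$$
Every root commutes with $t$, so it lies in $G$.

**Step 1. No root exchanges the sides of $C$.** Suppose that a root $h$ does. Its degree is then even, say $2m$. Write $h=\sigma u_1u_2$, with $u_i$ supported on side $i$. After conjugating by $u_2$, we may assume $h=\sigma u$, where $u=(\sigma u_2\sigma)u_1$ is supported on side 1. The classes $u$ and $\sigma u\sigma$ commute, so
$$t=(\sigma u)^{2m}=(\sigma u^m\sigma)\,u^m .$$
The two factors are supported on different sides and $\kappa(t)=1$, so $\kappa(u^m)=1$. Hence $u^m=t^j$ for some $j$. This gives $t=t^{2j}$, which is impossible.

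**Step 2. The degree of a root $h$ is the order of $\kappa(h)$.** If $h^n=t$, the order $m$ of $\kappa(h)$ divides $n$, and $h^m=t^e$ for some integer $e$. Then $t=t^{en/m}$, so $m=n$.

**Step 3. Let $(f_1,f_2)\in Q_1\times Q_2$ have finite order $n$. Exactly one root lies above it if $\theta(f_1)+\theta(f_2)=1/n$, and none otherwise.**

Represent $f_i$ by a periodic map $\varphi_i$, and choose a real number $\theta_i\in\frac1n\mathbb Z$ representing its angle. Since $\kappa$ is onto and $t$ is central, the claim is unaffected by conjugating the $f_i$. By (F3), we may therefore assume that $\varphi_i$ rotates the cap rigidly. In the coordinate $y$, the rotation about $\infty$ is $y\mapsto y-\theta_1$, and the rotation about $0$ is $y\mapsto y+\theta_2$.

Define $h_0$ to be $\varphi_i$ on $S_i$, and on $N$ put
$$h_0(s,y)=\big(s,\ y-\theta_1+s(\theta_1+\theta_2)\big).$$
Then $\kappa(h_0)=(f_1,f_2)$ and $h_0^n=t^e$, where $e=n(\theta_1+\theta_2)$. The elements above $(f_1,f_2)$ are the $h_0t^j$ with $j\in\mathbb Z$, and
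$$(h_0t^j)^n=t^{\,e+jn}.$$
By Step 2, $h_0t^j$ is a root exactly when $e+jn=1$. This equation has one solution if $e\equiv1\pmod n$, and none otherwise.

**Step 4. Conjugacy.** The order of $(f_1,f_2)$ is the least common multiple of the orders of $f_1$ and $f_2$. So Steps 1–3 show that $\kappa$ maps the roots of degree $n$ bijectively onto the pairs in $Q_1\times Q_2$ that satisfy the compatibility condition in (b).

If $vhv^{-1}=h'$ for two such roots, taking $n$th powers gives $v\in G$. Hence $\kappa(h)$ and $\kappa(h')$ are conjugate in $Q$.

Conversely, suppose that $\kappa(h)$ and $\kappa(h')$ are conjugate in $Q$, and lift the conjugator to $v\in G$. Then $vhv^{-1}$ and $h'$ are roots with the same image, so they are equal.

Finally, conjugation by $Q$ on $Q_1\times Q_2$ is conjugation in each factor, together with exchange of the factors when $g_1=g_2$. With (6), this gives the bijection between (a) and (b). ∎

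## 5. The degree bounds

For completeness we deduce the two bounds announced in the abstract of [R]. The upper bound has since been improved for large $g$ to $3(g+1)(g+2)$ in [KR].

**Corollary.** *Let $g=g_1+g_2$. Every root of $t$ has degree at most $4g^2+2g$. If $|g_1-g_2|\le1$, there is a root of degree $2g^2+2g$.*

*Proof.* We first show that a data set of genus $\gamma\ge1$ has degree $m\le4\gamma+2$, and that $m\le4\gamma-1$ if $m$ is odd.

If $g_0\ge1$ or $\ell\ge3$, the bracket in (2) is at least $1/2$, so $m\le4\gamma-2$. Otherwise (2) forces $g_0=0$, $\ell=2$ and
$$m=2\gamma-1+u+v,$$
where $u=m/x_1$ and $v=m/x_2$, ordered so that $u\ge v$. These are proper divisors of $m$, and they are coprime by (1). So $uv\le m$.

- If $v=1$, then $u\le m/2$ gives $m\le4\gamma$. For odd $m$, the bound $u\le m/3$ gives $m\le3\gamma\le4\gamma-1$.
- If $v\ge2$, the identity $2(u+v)=uv+4-(u-2)(v-2)$ gives $m\le4\gamma+2-(u-2)(v-2)$. For odd $m$ we have $u\ge5$ and $v\ge3$, so $m\le4\gamma-1$.

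Now let a root have degree $n=\operatorname{lcm}(n_1,n_2)$. If some $n_i$ is odd, then $n_1+n_2\le4g+1$, so $n\le n_1n_2\le2g(2g+1)$. If both are even, then $n\le n_1n_2/2\le2(g+1)^2\le4g^2+2g$, since $g\ge2$.

For existence, identify opposite sides of a regular $2g$-gon and of a regular $(2g+2)$-gon. The resulting surfaces have genera $\lfloor g/2\rfloor$ and $\lceil g/2\rceil$. Rotate them about their centres by $\frac1{2g}$ and $-\frac1{2g+2}$. The orders have least common multiple $2g(g+1)$ and the angles sum to $\frac1{2g(g+1)}$, so the pair is compatible. ∎
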